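# Neutralino dark matter and natural spectra from strong scalar sequestering

Claude

*Autonomous unpublished manuscript*

## Abstract

A strongly coupled hidden sector can drive the sfermion masses, $B\mu$ and $m_{H_{u,d}}^2+\mu^2$ to zero at an intermediate scale $M_{int}$. Scans of this scheme by Baer, Barger and Martinez found that proper electroweak symmetry breaking (EWSB) always came with a slepton or sneutrino as lightest SUSY particle (LSP), even for non-universal gaugino masses. We solve the one-loop renormalization group equations and show that this obstruction is absent.

1. A higgsino LSP with proper EWSB exists for every $M_{int}$ from $10^6$ to $10^{14}$ GeV.
2. One such solution lies inside the scanned ranges and survives corrections of a specified size.
3. A wino LSP is also possible.
4. There is a spectrum with a 1.08 TeV higgsino LSP, $m_h\simeq125\pm2$ GeV, sparticles beyond LHC limits and finetuning $\Delta'_{EW}\simeq27$.

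Low electroweak finetuning at large $\mu$ therefore does not require weakening the sequestering.

## 1 Introduction

Weak scale supersymmetry (SUSY) stabilizes the gauge hierarchy, but LHC searches have opened a gap between $m_Z$ and the sparticle masses. In the Minimal Supersymmetric Standard Model (MSSM) the two scales are related by

$$
\frac{m_Z^2}{2}=\frac{\hat m_{H_d}^2+\Sigma_d^d-(\hat m_{H_u}^2+\Sigma_u^u)\tan^2\beta}{\tan^2\beta-1},\qquad \hat m_{H_{u,d}}^2\equiv m_{H_{u,d}}^2+\mu^2, \tag{1}
$$

where the $\Sigma$ are loop corrections. The measure $\Delta_{EW}$ is the largest single contribution to the right side in units of $m_Z^2/2$. Values below about 30 are regarded as natural [1].

In scalar sequestering [2,3], the hidden sector acts on $\hat m_{H_{u,d}}^2$ as a whole. Baer, Barger and Martinez (BBM) [4] therefore defined $\Delta'_{EW}$, which counts each $\hat m^2$ as one contribution. They examined two schemes.

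- In the strong scheme of Perez, Roy and Schmaltz (PRS) [3], the scalar mass terms vanish at $M_{int}$. Here BBM found no point with both proper EWSB and a neutralino LSP.
- In Martin's moderate scheme [5], they found natural spectra with non-universal gaugino masses (NUGMs). These depend on two further inputs, $m_0$ and $B\mu$ at the high scale. Their example has a neutralino LSP only for $m_0\gtrsim6$ TeV.

The closest other work is by Asano, Hisano, Okada and Sugiyama [6]. They obtained proper EWSB in the strong scheme using NUGMs, but all their sample spectra have a slepton as lightest MSSM sparticle and $m_h<118$ GeV. Higgsino and wino LSPs are known in no-scale and gaugino-mediated models with NUGMs [7], whose Higgs boundary conditions differ. The use of a large $M_2/M_3$ to raise stop mixing and lower finetuning is also established [5,8]. To our knowledge, the spectra below are the first to combine a neutralino LSP, the observed Higgs mass and low $\Delta'_{EW}$ under the PRS conditions.

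In Sec. 2 we state the boundary conditions and inputs, and in Sec. 3 we solve the renormalization group equations (RGEs). In Sec. 4 we determine which neutralinos can be the LSP. In Sec. 5 we construct a natural spectrum, and we conclude in Sec. 6.

We use one-loop MSSM running, whereas BBM used two loops. The numbers come from explicit formulae and elementary quadrature. No spectrum generator was run.

## 2 Brief review of strong scalar sequestering

Suppose the hidden sector is nearly superconformal between $m_*$ and $M_{int}$. Dimension-two parameters are then suppressed by $(M_{int}/m_*)^\Gamma$ relative to the squares of dimension-one parameters, where $\Gamma$ is a difference of hidden sector scaling dimensions. The PRS scheme is the limit of complete suppression [2,3]:

$$
m_{\tilde f}^2=0,\qquad \hat m_{H_u}^2=\hat m_{H_d}^2=0,\qquad B\mu=0\qquad\text{at }Q=M_{int}. \tag{2}
$$

We take Eq. (2) as the definition of the model and do not address which hidden sectors realize it. Following Ref. [4], all parameters are real and the trilinears have a common value $A_0$ at $m_{GUT}$.

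With the convention $B\mu>0$ at the weak scale, the minimization conditions are

$$
\hat m_{H_u}^2+\Sigma_u^u=\cot^2\!\beta\;\hat m_{H_d}^2-\tfrac12(1-\cot^2\!\beta)\,m_Z^2, \tag{3}
$$

$$
B\mu\tan\beta=\hat m_{H_d}^2+\tfrac12m_Z^2\cos2\beta=m_A^2\sin^2\!\beta . \tag{4}
$$

We set $\Sigma_u^u=0$ in Secs. 3 and 4 and restore it in Sec. 5.

Any solution with $m_A^2>0$ and $\tan\beta>1$ has proper EWSB. The Higgs mass matrix at the origin has determinant $-\frac12m_Z^2\cos^22\beta\,(m_A^2+\frac12m_Z^2)<0$, so the origin is unstable. Its trace exceeds $2B\mu$ by $m_A^2(1-\sin2\beta)>0$, so the $D$-flat Higgs direction is bounded.

Define $t=\ln(Q/Q_0)/8\pi^2$ with $Q_0=3$ TeV. We write $T$ for the value at $M_{int}$, while $m_{GUT}$ lies at $t=0.375$. Running parameters without an argument are taken at $Q_0$. The squared gauge and Yukawa couplings are

$$
g_{1,2,3}^2=(0.22,\,0.40,\,1.00),\quad Y_t=0.62,\quad Y_b=\Big(\frac{0.0130}{\cos\beta}\Big)^2,\quad Y_\tau=\Big(\frac{0.0102}{\cos\beta}\Big)^2. \tag{5}
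$$

These rounded values come from the Standard Model (SM) couplings of Ref. [9], evolved to $Q_0$. The value of $Y_t$ includes a reduction of about 5% from SUSY thresholds [10]. Masses are in TeV unless stated otherwise.

## 3 Scalar sequestered SUSY: one-loop solution

### 3.1 Results for general $\tan\beta$

We use the standard MSSM RGEs [11]. Both $g_a^2$ and $M_a$ scale with

$$
z_a(t)=(1-b_ag_a^2t)^{-1},\qquad b_a=(33/5,\,1,\,-3).
$$

The hypercharge trace of the soft masses vanishes at $M_{int}$ and remains zero. The gauge contributions to scalar masses are then built from

$$
K_a(t)=\int_t^Tg_a^2(s)M_a^2(s)\,ds=\frac{M_a^2}{2b_a}\big[z_a^2(T)-z_a^2(t)\big].
$$

For the first two generations,

$$
\begin{aligned}
&m_E^2=\tfrac{12}5K_1,\qquad m_L^2=\tfrac35K_1+3K_2,\qquad m_Q^2=\tfrac1{15}K_1+3K_2+\tfrac{16}3K_3,\\
&m_U^2=\tfrac{16}{15}K_1+\tfrac{16}3K_3,\qquad m_D^2=\tfrac4{15}K_1+\tfrac{16}3K_3 .
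\end{aligned} \tag{6}
$$

For the third generation, label rows by $f=t,b,\tau$ and set

$$
C=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad
c=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix},
$$

$$
E_f(t)=\prod_az_a^{-c_{fa}/b_a},\qquad \xi_f(t)=\sum_a\frac{c_{fa}}{b_a}M_a(z_a-1),\qquad \eta_f(t)=2\sum_ac_{fa}K_a(t).
$$

Let $S_f$ be $A_f^2$ plus the three soft squared masses at the Yukawa vertex. For example, $S_t=A_t^2+m_{H_u}^2+m_{Q_3}^2+m_{U_3}^2$. The RGEs with boundary conditions (2) become

$$
\begin{aligned}
Y_f(t)&=Y_fE_f(t)\,e^{(CJ)_f}, & J_f(t)&=\int_0^tY_f(s)\,ds,\\
A_f(t)&=A_f+\xi_f(t)+(CP)_f, & P_f(t)&=\int_0^tY_f(s)A_f(s)\,ds,\\
S_f(t)&=\eta_f(t)-R\mu^2+A_f^2(t)-(CI)_f,\quad & I_f(t)&=\int_t^TY_f(s)S_f(s)\,ds .
\end{aligned} \tag{7}
$$

Here $R=\mu^2(T)/\mu^2$ is given by

$$
R=\exp\big[(3J_t+3J_b+J_\tau)(T)-\ell\,\big],\qquad \ell=\tfrac1{11}\ln z_1(T)+3\ln z_2(T).
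$$

The squared masses of $Q_3,U_3,D_3,L_3,E_3$ are those of Eq. (6) minus $I_t+I_b$, $2I_t$, $2I_b$, $I_\tau$, $2I_\tau$ respectively. In the Higgs sector,

$$
\begin{aligned}
\hat m_{H_u}^2&=m_L^2+(1-R)\mu^2-3I_t,\\
\hat m_{H_d}^2&=m_L^2+(1-R)\mu^2-3I_b-I_\tau,\\
B&=-\zeta-(3P_t+3P_b+P_\tau)(T),
\end{aligned} \tag{8}
$$

where $\zeta=\frac1{11}M_1[z_1(T)-1]+3M_2[z_2(T)-1]$.

### 3.2 Results for moderate $\tan\beta$

For $\tan\beta\simeq10$ we neglect $Y_b$ and $Y_\tau$. The system can then be integrated by the method of Ref. [12]. Drop the label $t$ on $E,\xi,\eta$, and define

$$
D(t)=e^{-6J_t(t)}=1-6Y_t\int_0^tE\,ds,\qquad \rho=1-D(T),\qquad \langle h\rangle=\frac{\int_0^TEh\,dt}{\int_0^TE\,dt}.
$$

With $\alpha(t)=A_t(t)-\xi(t)$, Eq. (7) implies

$$
(D\alpha)'=-D'\xi,\qquad (D\alpha^2)'=-D'\,[A_t^2(t)-\xi^2],\qquad 6(DI_t)'=D'\,[\eta-R\mu^2+A_t^2(t)].
$$

Integrating these from $0$ to $T$ gives

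$$
3P_t(T)=\omega\bar A,\qquad 3I_t=\tfrac12\rho\,(W-R\mu^2)+\omega\bar A^2,
$$

where

$$
\bar A=A_t+\langle\xi\rangle,\qquad \omega=\frac{\rho}{2(1-\rho)},\qquad W=\langle\eta\rangle+\langle\xi^2\rangle-\langle\xi\rangle^2 .
$$

The Higgs parameters are therefore

$$
\hat m_{H_u}^2=N+\kappa\mu^2-\omega\bar A^2,\qquad \hat m_{H_d}^2=m_L^2+(1-R)\mu^2,\qquad B=-\zeta-\omega\bar A, \tag{9}
$$

with

$$
N=m_L^2-\tfrac12\rho W,\qquad \kappa=1-R+\tfrac12\rho R=1-e^{-\ell}\cosh 3J_t(T).
$$

The coefficient $\kappa$ is positive. Indeed, $Y_t(t)\le0.62$ below $m_{GUT}$, so $\ln\cosh3J_t\le1.73\,T^2<1.33\,T\le\ell$.

Equation (9) parametrizes all EWSB solutions. Choose $M_1$, $M_2$, $\mu$ and $\tan\beta$. Then Eq. (4) is linear in $\bar A$, and Eq. (3) is quadratic in $M_3$. One can thus ask for a light higgsino directly, without searching for it in a scan.

**Table 1.** Coefficients in Eq. (9), from five-point Boole quadrature.

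| | $T=0.225$ | $T=0.300$ |
|---|---|---|
| $M_{int}$ (GeV) | $1.6\times10^{11}$ | $5.8\times10^{13}$ |
| $\rho,\ \omega$ | 0.461, 0.4275 | 0.528, 0.560 |
| $R,\ \kappa$ | 0.990, 0.238 | 0.942, 0.307 |
| $K_a/M_a^2$ | 0.0914, 0.1038, 0.1073 | 0.1621, 0.1457, 0.1205 |
| $\zeta$: $M_1,M_2$ | 0.0441, 0.2967 | 0.0702, 0.4091 |
| $\langle\xi\rangle$: $M_1,M_2,M_3$ | 0.021, 0.113, 0.346 | 0.029, 0.143, 0.400 |
| $N$: $M_1^2,M_2^2,M_3^2$ | 0.0294, 0.2201, −0.1353 | 0.0411, 0.2815, −0.1765 |
| $N$: $M_1M_2,M_1M_3,M_2M_3$ | −0.0006, −0.0016, −0.0077 | −0.0015, −0.0031, −0.0139 |

Integrating $(D\alpha)'$ up to $m_{GUT}$ relates $A_t$ to $A_0$:

$$
A_t=0.424A_0-0.088M_1-0.322M_2-0.653M_3. \tag{10}
$$

As a check, consider the $M_{int}=10^{14}$ GeV, $\tan\beta=10$ point of Ref. [6], computed there with SuSpect. Insert its gaugino masses $(0.204,1.303,1.304)$ into the second column of Table 1. There is a solution with $\bar A=-0.57$ and

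$$
(|\mu|,\,m_A,\,m_{\tilde t_1},\,m_{\tilde t_2})=(0.33,\,0.87,\,0.78,\,1.26).
$$

The corresponding published masses are $(0.355,\,0.90,\,0.76,\,1.32)$. The agreement is better than 10%, although we have not adjusted $Q_0$ or converted pole masses.

## 4 Parameter space: PRS scheme

The bino is never the LSP. For any $\tan\beta$ and $M_{int}\le m_{GUT}$,

$$
m_E^2/M_1^2=\tfrac2{11}\big[z_1^2(T)-1\big]<0.70,
$$

as is familiar from no-scale models [7]. This is why lowering $M_1$ did not help in Ref. [4]. One must instead raise $M_1$, so that the sleptons lie above a higgsino or wino.

### 4.1 Universal gaugino masses

Neglecting $m_Z^2$, Eqs. (3) and (9) require $\kappa\mu^2\ge-N$. For universal gaugino masses, both columns of Table 1 give $|\mu|\gtrsim1.4\,m_{1/2}$ for every $A_0$. Meanwhile $m_E<0.29\,m_{1/2}$ and $M_2=0.85\,m_{1/2}$. No neutralino can be the LSP, in agreement with BBM.

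### 4.2 Non-universal gaugino masses

#### 4.2.1 A higgsino LSP for every $M_{int}$

**Result.** *Let $0.07\le T\le0.31$, which covers $10^6\le M_{int}/\mathrm{GeV}\le10^{14}$. Take $\tan\beta=10$ and $M_1=2M_2>0$, with $M_2\gg m_Z$. Then there are $M_3$, $A_0$ and $\mu$ for which Eq. (9) gives proper EWSB and every sfermion and gaugino is heavier than $|\mu|$.*

*Proof.* We set $m_Z\to0$. The inequalities used below have finite margins, so they persist for small $m_Z/M_2$. Choose $A_0$ so that $\bar A=0$.

Over the stated range, the values at the endpoints give

$$
\rho<0.54,\qquad -\ln E(T)<1.65,\qquad 1-R<1-e^{-\ell}<0.37,\qquad 0.5<\frac{K_1}{m_L^2}<0.81. \tag{11}
$$

For the last bound, $K_1/K_2$ increases with $T$ because $z_1/z_2$ does.

*Solving for $\mu$.* Write $m_L^2=M_2^2\,p(T)$ and $\zeta=M_2\,q(T)$. Then $p(0)=q(0)=0$ and

$$
p'=1.2z_2^3+0.528z_1^3,\qquad q'=1.2z_2^2+0.264z_1^2 .
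$$

The ratio $p'/q'$ is a weighted mean of $z_2$ and $2z_1$, and it increases from 1.18 to 2.04. Hence $p'/q'<2p/q$, so $m_L/\zeta=\sqrt p/q$ decreases with $T$. At $T=0.07$ it is below 3.39.

For $\mu<0$, Eq. (4) reads

$$
10\,\zeta|\mu|=m_L^2+(1-R)\mu^2 .
$$

At $\mu=0$ the left side is the smaller. At $|\mu|=0.36\,m_L$ the left side exceeds $1.06\,m_L^2$ and the right side is below $1.05\,m_L^2$. There is therefore a root with

$$
\mu^2<0.13\,m_L^2,\qquad 0<\hat m_{H_d}^2<1.05\,m_L^2 . \tag{12}
$$

*Solving for $M_3$.* Equation (3) becomes

$$
\tfrac12\rho W=0.99\,m_L^2+(0.99\,\kappa+0.005\,\rho R)\mu^2 . \tag{13}
$$

The right side is independent of $M_3$ and exceeds $0.99\,m_L^2$.

For $M_3\ge0$ the function $\xi$ is monotonic, so its variance is at most $\xi(T)^2/4$. The Cauchy–Schwarz inequality gives $\xi(T)^2\le-\frac12\eta(0)\ln E(T)$. Since also $\langle\eta\rangle\le\eta(0)$, Eq. (11) yields

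$$
\tfrac12\rho W<0.3267\,\eta(0),\qquad \eta(0)=2m_L^2+\tfrac8{15}K_1+\tfrac{32}3K_3 .
$$

At $M_3=0$ this bound is below $0.80\,m_L^2$, whereas $W\to\infty$ as $M_3\to\infty$. So Eq. (13) has a root with $M_3>0$. At that root $\eta(0)>3.03\,m_L^2$.

*Ordering the masses.* Equations (6) and (11) now give

$$
\tfrac{16}3K_3>0.29\,m_L^2,\qquad m_U^2=\tfrac12\eta(0)-m_L^2+\tfrac45K_1>0.91\,m_L^2,\qquad m_Q^2>0.85\,m_L^2 .
$$

From Eqs. (3), (8) and (12), $3I_t=0.99\,\hat m_{H_d}^2$, so $I_t<0.35\,m_L^2$. It follows that

$$
m_{U_3}^2>0.21\,m_L^2,\quad m_{Q_3}^2>0.50\,m_L^2,\quad m_D^2>0.29\,m_L^2,\quad m_E^2>1.2\,m_L^2 .
$$

Finally, $M_3^2>6K_3>0.32\,m_L^2$, and $M_1>M_2>m_L$ because $p(0.31)<0.88$. All these squared masses exceed $\mu^2$ by Eq. (12). The same equation gives $m_A^2>0$. ∎

#### 4.2.2 A solution inside the scanned region

BBM scanned $0.2\le M_a(\mathrm{GUT})\le5$ TeV, $|A_0|\le5$ TeV and $10^6\le M_{int}/\mathrm{GeV}\le10^{14}$. Take

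$$
T=0.225,\qquad \tan\beta=10,\qquad M_1=2.2,\qquad M_2=4.0,\qquad \mu=-0.66 .
$$

Then $m_L^2=5.247$ and $\zeta=1.284$. The EWSB conditions become

$$
\begin{aligned}
G_B&\equiv-0.4275\,(\bar A+1.143)=0,\\
G_Z&\equiv3.71-0.1353M_3^2-0.0344M_3-0.4275\bar A^2=0 .
\end{aligned} \tag{14}
$$

The solution is $\bar A=-1.14$ and $M_3=4.70$. The corresponding GUT scale inputs lie inside the scanned ranges:

$$
M_{1,2,3}(\mathrm{GUT})=(4.83,\,4.71,\,2.21),\qquad A_0=3.0 .
$$

The higgsinos, at 0.66 TeV, lie well below the lightest sfermion, $m_E=1.03$ TeV. The other masses include $m_L\simeq m_A\simeq2.3$ TeV and stops at 3.1 and 4.0 TeV. Stop mixing is too small here for $m_h=125$ GeV, but the point is a counterexample on EWSB and the LSP.

It is also stable against omitted corrections. Consider the rectangle

$$
-1.55\le\bar A\le-0.74,\qquad 3.4\le M_3\le5.6 .
$$

On the two $\bar A$ edges, $G_B$ has opposite signs and magnitude above 0.17 TeV. On the two $M_3$ edges, $G_Z$ has opposite signs and magnitude above 0.9 TeV². By the Poincaré–Miranda theorem, a solution survives any continuous corrections smaller than these amounts.

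Throughout the rectangle, Eq. (10) gives $1.1<A_0<4.7$, while $\mu$ and $m_E$ do not change. The tolerances equal 13% of $\zeta$ and 17% of $m_L^2$. Two-loop, threshold and bottom Yukawa effects are expected to be a few percent of those quantities.

We cannot tell from Ref. [4] why its scan missed such points. They occupy a narrow band of $A_0$ at fixed gaugino masses, and this branch has $\mu<0$.

#### 4.2.3 A wino LSP

A wino LSP requires $M_2^2<m_L^2$. For the two columns of Table 1, this means $|M_1/M_2|>3.5$ and $2.4$ respectively.

For an example, take $T=0.3$, $\tan\beta=10$ and $(M_1,M_2,\mu)=(7.0,\,1.5,\,2.5)$. Equations (3), (4) and (10) give $\bar A=-2.41$, $M_3=2.54$ and $A_0=-2.6$. The lightest sfermions have $m_{Q_3}=1.9$ TeV, while $m_L=2.4$ TeV and $m_A=2.5$ TeV. The 1.5 TeV wino is the LSP.

## 5 A natural PRS spectrum with large $\mu$

### 5.1 Results for $M_{int}=5.8\times10^{13}$ GeV and $A_0<0$

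The Higgs mass favors a large negative $A_t$. The two terms of $B=-\zeta-\omega\bar A$ then nearly cancel, which drives $\tan\beta$ up. We therefore return to Eq. (7) with all three Yukawa couplings. Take

$$
T=0.3,\qquad \tan\beta=27,\qquad M_{1,2,3}=(-4.0,\,6.4,\,4.6),\qquad A_0=-4.44 . \tag{15}
$$

The GUT scale gaugino masses are $(-8.78,\,7.53,\,2.16)$ TeV.

Table 2 gives the solution. Each entry can be checked by substitution in Eq. (7), integrating the quartic polynomial through five adjacent nodes.

**Table 2.** Solution of Eq. (7) for the inputs (15), with $R\mu^2=1.206$.

| $t$ | 0 | 0.075 | 0.150 | 0.225 | 0.300 | 0.375 |
|---|---|---|---|---|---|---|
| $Y_t$ | 0.6200 | 0.5036 | 0.4122 | 0.3370 | 0.2737 | 0.2201 |
| $Y_b$ | 0.1230 | 0.0852 | 0.0612 | 0.0450 | 0.0336 | 0.0253 |
| $Y_\tau$ | 0.0760 | 0.0703 | 0.0641 | 0.0575 | 0.0508 | 0.0441 |
| $A_t$ | −6.432 | −6.040 | −5.705 | −5.340 | −4.914 | −4.440 |
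| $A_b$ | −9.87 | −8.52 | −7.39 | −6.36 | −5.38 | −4.44 |
| $A_\tau$ | −5.55 | −5.43 | −5.20 | −4.93 | −4.65 | −4.44 |
| $S_t$ | 67.20 | 58.26 | 49.50 | 38.17 | 22.94 | |
| $S_b$ | 143.1 | 106.6 | 77.6 | 52.0 | 27.7 | |
| $S_\tau$ | 65.5 | 59.5 | 49.6 | 36.6 | 20.4 | |
| $I_t$ | 6.436 | 3.803 | 1.951 | 0.710 | 0 | |
| $I_b$ | 1.841 | 0.876 | 0.375 | 0.116 | 0 | |
| $I_\tau$ | 0.938 | 0.592 | 0.316 | 0.118 | 0 | |

Using Simpson's rule instead changes $I_f(0)$ and $P_f(T)$ by less than 0.2%. The remaining ingredients are

$$
J_f(T)=(0.1270,\,0.0200,\,0.0192),\qquad P_f(T)=-(0.7350,\,0.1586,\,0.0996),
$$

together with $R=1.025$, $m_L^2=19.455$ and $\zeta=2.3375$. Equation (8) then gives

$$
\hat m_{H_u}^2=0.117,\qquad \hat m_{H_d}^2=12.96,\qquad B=0.443 . \tag{16}
$$

Equation (4) yields $\mu=1.08$ TeV, consistent with the value of $R\mu^2$ used in the table. Equation (3) is verified in Sec. 5.2.

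**Table 3.** Tree-level masses in TeV, from the running parameters at $Q_0$.

| higgsinos | $\tilde t_1$ | $\tilde\tau_1$ | $\tilde e_R$ | $\tilde b_1$ | $A$ | $\tilde d_R$ | bino | $\tilde e_L$ | $\tilde g$ | $\tilde t_2$ | wino |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 1.08 | 1.86 | 2.08 | 2.49 | 3.26 | 3.60 | 3.78 | 4.0 | 4.41 | 4.6 | 4.84 | 6.4 |

These masses are beyond LHC limits. They also satisfy $\sqrt{m_{\tilde t_1}m_{\tilde t_2}}=3.00$ TeV, so $Q_0$ is the scale at which the finetuning measure is defined.

No sfermion is tachyonic. The usual conditions against charge or color breaking [13] hold at $Q_0$. For the stops,

$$
A_t^2=41<3(m_{Q_3}^2+m_{U_3}^2+\hat m_{H_u}^2)=81 .
$$

The sbottom and stau analogues are $97<141$ and $31<107$. We do not claim absolute stability at field values near $M_{int}$. There Eq. (2) makes $m_{H_u}^2+m_L^2$ negative in every PRS model.

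### 5.2 Finetuning

Define

$$
F(m^2)=m^2\Big(\ln\frac{m^2}{Q_0^2}-1\Big),\qquad H(M)=\frac{M^2F(M^2)-\mu^2F(\mu^2)}{M^2-\mu^2}.
$$

The contributions to $\Sigma_u^u$ [1], at leading order in $m_Z/Q_0$, are listed in Table 4. We use $m_{\tilde t_{1,2}}^2=3.47,\ 23.45$.

**Table 4.** One-loop contributions to $\Sigma_u^u$. Here $\mathcal Y$ denotes hypercharge.

| Source | $16\pi^2\,\Sigma_u^u$ | $\Sigma_u^u$ (TeV²) |
|---|---|---|
| $\tilde t_{1,2}$ | $3Y_tF(m_{\tilde t_{1,2}}^2)\big[1\mp A_t^2/(m_{\tilde t_2}^2-m_{\tilde t_1}^2)\big]$ | +0.086, −0.036 |
| charginos | $-2g_2^2H(M_2)$ | −0.111 |
| neutral wino | $-g_2^2H(M_2)$ | −0.055 |
| bino | $-\frac35g_1^2H(M_1)$ | +0.006 |
| all scalar $D$-terms | $\frac3{10}g_1^2\,\mathrm{Tr}[\mathcal YF(m^2)]$ | +0.012 |
| total | | −0.098 |

Equation (3) thus requires

$$
\hat m_{H_u}^2=0.018-0.004+0.098=0.112 .
$$

This agrees with Eq. (16) within the rounding of $A_0$, since $\partial\hat m_{H_u}^2/\partial A_0\simeq1.8$ TeV. The loop term is essential: a tree-level EWSB test at $Q_0$ would reject this point.

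In units of $m_Z^2/2=0.00416$ TeV², the largest contributions to Eq. (1) are 27 from $\hat m_{H_u}^2$ and 27 from the charginos. Next come 22 from $\tilde t_1$, including its $D$-term, and 13 from the neutral wino. Hence

$$
\Delta'_{EW}\simeq27,\qquad\text{although}\qquad \frac{2\mu^2}{m_Z^2}\simeq280 . \tag{17}
$$

The margin below 30 is comparable to higher-order effects. A 3% change of $m_{\tilde t_2}$ moves $\Delta'_{EW}$ by about 6. More margin is available by scaling all masses by 0.85, which gives $\Delta'_{EW}\approx20$ and $\mu\approx0.92$ TeV and lowers $m_h$ by about 0.5 GeV.

As in Ref. [4], $\Delta'_{EW}$ tests cancellations among weak scale terms only. It does not count the cancellation between $m_L^2$ and $3I_t$ in Eq. (8).

### 5.3 Higgs mass

We match to the SM at $Q_0$ using the one-loop formulae in Eqs. (8)–(13) of Ref. [10], with $V\supset\frac\lambda2|H|^4$.

The SM inputs [9] have $M_t=172.4$ GeV and $m_h=125.2$ GeV, and they give $\lambda(m_Z)=0.279$. Two-loop SM running gives $16\pi^2\beta_\lambda=-7.12,\ -4.98,\ -3.72$ at $m_Z$, 523 GeV and $Q_0$. Therefore $\lambda_{SM}(Q_0)=0.166$, with a slope of 0.0049 per GeV of $m_h$. The SM top coupling is $g_t^2(Q_0)=0.654$.

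On the SUSY side, the tree-level value is 0.1327. The stop parameters are

$$
\tilde X_t=\frac{(A_t-\mu\cot\beta)^2}{m_{Q_3}m_{U_3}}=4.63,\qquad \frac{m_{Q_3}}{m_{U_3}}=2.59 .
$$

The loop functions of Ref. [10] take the values $\tilde F_{1,\dots,5}=(0.864,\,0.705,\,1.295,\,0.605,\,0.772)$.

**Table 5.** One-loop threshold corrections to $\lambda$.

| Source | $16\pi^2\Delta\lambda$ |
|---|---|
| $6g_t^4\tilde X_t(\tilde F_1-\tilde X_t\tilde F_2/12)$ | +7.04 |
| stop mixing with gauge couplings | −1.25 |
| stop logarithms | −0.16 |
| other scalar terms and scheme conversion | +0.05 |
| electroweakinos, at leading order in $\mu/M_{1,2}$ and $\cot\beta$ | −0.57 |

The sum gives $\lambda(Q_0)=0.165$, corresponding to $m_h\simeq125$ GeV. The omitted two-loop matching is expected to lower this by roughly 1 GeV. Allowing also for the top mass error, we assign an uncertainty of 2 GeV.

### 5.4 Dark matter

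Mixing with the gauginos lowers the lightest neutralino mass by

$$
\delta=\tfrac12m_W^2(1+\sin2\beta)\Big[\frac1{M_2-\mu}+\frac{\tan^2\theta_W}{M_1-\mu}\Big]\simeq0.45\ \text{GeV}.
$$

The chargino is lowered by only 0.25 GeV, and gauge loops raise it further relative to the neutralino. The LSP is therefore neutral.

The thermal higgsino abundance is $\Omega h^2\simeq0.10\,(\mu/\text{TeV})^2$ [14], which here equals 0.12. The Higgs coupling is $c_{h\chi\chi}=2\delta/(246\ \text{GeV})\simeq0.0036$. The tree-level formula $\sigma_{SI}\simeq8\times10^{-45}(c_{h\chi\chi}/0.1)^2$ cm² [15] then gives about $1\times10^{-47}$ cm². This is below the 2024 LZ limit of about $3\times10^{-47}$ cm² at this mass [16].

## 6 Conclusions

We have solved the one-loop RGEs of strong scalar sequestering and treated $\mu$ as an input to the EWSB conditions.

- A bino LSP is impossible, and our solution reproduces the negative result of BBM for universal gaugino masses.
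- Their negative result does not extend to NUGMs. A higgsino LSP with proper EWSB exists for every $M_{int}$ in their range, and we gave an explicit solution inside their scanned region. A wino LSP is also possible.
- The point (15) has a thermal higgsino LSP, $m_h\simeq125\pm2$ GeV and $\Delta'_{EW}\simeq27$ at $\mu\simeq1.1$ TeV. It needs neither of the two extra inputs of the moderate scheme.

The existence of a higgsino LSP is proved at one loop, with explicit tolerances for the point in Sec. 4.2.2. The values of $m_h$ and $\Delta'_{EW}$ carry the higher-order uncertainties stated above. A two-loop spectrum calculation starting from Eq. (15) would refine them.
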